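\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\bar\mu}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Real}{Re}

\title{An optimal conditional Berry-Esseen bound\\ without arithmetic assumption.\\ The exact rate for hashing with linear probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $(X_j,Y_j)$ be independent pairs of real random variables with finite third moments, and let $S$ and $T$ be the two sums. We prove that, for every atom $k$ of $S$, the standardized law of $T$ given $S=k$ is within Kolmogorov distance $CL_XL_Y/\Prob(S=k)$ of the normal law. Here $C$ is universal, and $L_X$ and $L_Y$ are the Lyapunov ratios of the $X_j$ and of the regression residuals of the $Y_j$. No condition on characteristic functions is needed, and the bound is optimal in each of its three parameters. We also show that, for $n$ items hashed with linear probing into $m$ cells, the distance of the total displacement from normality has exact order $\min\{1,m^{3/2}/(n(m-n))\}$ for all $2\le n<m$.
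\end{abstract}

\section{Introduction}

Many statistics of random combinatorial structures have the law of a sum $T=Y_1+\dots+Y_N$ conditioned on the value $k$ of a second sum $S=X_1+\dots+X_N$, the pairs $(X_j,Y_j)$ being independent. Urn occupancies, degree counts in random trees and costs of hash tables are standard examples. Central limit theorems in this framework were proved by Holst \cite{Holst} and Janson \cite{J01}, among others.

Klein, Lagnoux and Petit \cite[Theorem 2.1]{KLP15} obtained the rate $N^{-1/2}$ for triangular arrays of i.i.d.\ pairs with integer-valued $X_j$. Besides bounds on the variances, the third moments and the correlation, they assume that
\begin{equation}\label{eq:joint}
\big|\E e^{i(sX_1+tY_1')}\big|\le 1-c(s^2+t^2)\qquad\text{for $|s|\le\pi$ and small $t$,}
\end{equation}
where $Y_1'$ is the residual of the regression of $Y_1$ on $X_1$. The later version \cite{KLP19} keeps \eqref{eq:joint}. It also assumes that $\Prob(S=k)\ge cN^{-1/2}$, which in \cite{KLP15} is deduced from \eqref{eq:joint} for $k$ near $\E S$. This leaves two questions.
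\begin{enumerate}
\item Is there a conditional bound which, like the classical one, has a universal constant and needs only third moments?
\item What is the true rate for hashing with linear probing, when the load factor may approach $0$ or $1$?
\end{enumerate}
We answer both. The answer to the first is the inequality
\begin{equation}\label{eq:intro}
\sup_x\bigg|\Prob\bigg(\frac{T-\E[T\mid S=k]}{\Var(T\mid S=k)^{1/2}}\le x\ \bigg|\ S=k\bigg)-\Phi(x)\bigg|\le C\,\frac{L_XL_Y}{\Prob(S=k)},
\end{equation}
where $L_X$ and $L_Y$ are the Lyapunov ratios defined in Section \ref{sec:notation}.

Other conditional bounds are known. H\"oglund \cite{Hog} treated sampling without replacement, and Quine and Robinson \cite{QR} the occupancy problem. Bolthausen \cite{Bol} and Guo and Peterson \cite{GP} considered i.i.d.\ pairs with a fixed law and a lattice coordinate. Dey and Terlov \cite{DT} obtained Wasserstein bounds by Stein's method, for exchangeable pairs in which the conditioning variable moves by at most one. The closest general results are those of Mirakhmedov, Jammalamadaka and Mohamed \cite{MJM} on urn models; see also \cite{Mir} and the references in both papers. They allow non-identical laws and bound the error by Lyapunov ratios, plus remainders that involve characteristic functions away from the origin. To our knowledge, every earlier general bound requires some aperiodicity of the $X_j$, through a hypothesis, a constant or a remainder.

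Inequality \eqref{eq:intro} differs from the theorems of \cite{KLP15,KLP19} in three ways. First, \eqref{eq:joint} is removed, and the $X_j$ need not even be lattice variables. Second, the pairs need not have the same law, $k$ is any atom, and the dependence on $L_X$, $L_Y$ and $\Prob(S=k)$ is optimal. Third, the two standardizations used in those papers no longer behave alike. Without \eqref{eq:joint}, the conditional mean and variance still give the rate $N^{-1/2}$, whereas those predicted by linear regression give $N^{-1/6}$ and no better.

The difficulty is that the joint characteristic function may have many peaks besides the one at the origin. We show by a pigeonhole argument that the high peaks near the axis $t=0$ must lie very close to it. The use of level sets and their sums comes from Hal\'asz's work on concentration functions \cite{Hal}. (For the effect of such peaks on local limit theorems, see Dolgopyat and Hafouta \cite{DH}.) A separate positivity argument controls the conditional mean and variance, and yields the first power of $\Prob(S=k)$.

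For hashing with linear probing, the limit laws of the total displacement are due to Flajolet, Poblete and Viola \cite{FPV} and Janson \cite{J01a}. The upper bound in \cite{KLP15,KLP19} covers load factors converging in $(0,1)$. We give matching upper and lower bounds for all load factors. We do not consider the large deviation part of \cite{KLP15}, which was sharpened for hashing in \cite{KLP22}.

Section \ref{sec:main} states the general results and gives examples. Section \ref{sec:hash} treats hashing. The general results are proved in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Framework and notation}\label{sec:notation}

Let $(X_j,Y_j)$, $1\le j\le N$, be independent pairs of real random variables with finite third absolute moments, and let $S=\sum_jX_j$ and $T=\sum_jY_j$. As in \cite{J01}, we remove from $T$ its regression on $S$. Put
\[
B^2=\Var S,\qquad \beta=\frac{\Cov(S,T)}{B^2},\qquad Y_j'=Y_j-\E Y_j-\beta(X_j-\E X_j),\qquad \tau^2=\sum_j\Var Y_j'.
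\]
We assume that $B>0$ and $\tau>0$, that is, $S$ is not constant and $T$ is not an affine function of $S$. The centered variables $\xi_j=(X_j-\E X_j)/B$ and $\eta_j=Y_j'/\tau$ satisfy
\begin{equation}\label{eq:norm}
\sum_j\E\xi_j^2=\sum_j\E\eta_j^2=1,\qquad\sum_j\E\xi_j\eta_j=0 .
\end{equation}
The Lyapunov ratios are
\[
L_X=\sum_j\E|\xi_j|^3,\qquad L_Y=\sum_j\E|\eta_j|^3 .
\]
Fix $k\in\R$ with $p=\Prob(S=k)>0$. Let $U$ have the law of $T$ given $S=k$, and put
\[
Z=\frac{U-\E T-\beta(k-\E S)}{\tau}.
\]
For a random variable $G$, we write
\[
\Delta(G)=\sup_x|\Prob(G\le x)-\Phi(x)|,\qquad \Delta^*(G)=\Delta\Big(\frac{G-\E G}{\sqrt{\Var G}}\Big),
\]
where $\Phi$ is the standard normal distribution function, and $\Delta^*(G)=1$ if $G$ is constant. The letters $c$ and $C$ denote positive universal constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Conditional Berry-Esseen bound}

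\begin{theorem}\label{th:main}
Let $\theta=L_XL_Y/p$. Then
\begin{equation}\label{eq:main}
\Delta^*(U)\le C\theta .
\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
|\E Z|\le C\theta^{1/3},\qquad|\Var Z-1|\le C\theta^{2/3},\qquad\Delta(Z)\le C\theta^{1/3}.
\end{equation}
\end{theorem}

The classical Berry-Esseen inequality gives $p\le CL_X$. So, up to constant factors, the range of interest is $L_XL_Y\le p\le L_X\le1$. All four bounds are attained throughout this range.

\begin{proposition}\label{prop:opt}
There is $c_0>0$ with the following property. Let $n\ge1$ be an integer, let $\zeta,y\in(0,c_0]$, and let $N\ge\max\{n,(\zeta y^3)^{-2}\}$. There exist $N$ i.i.d.\ pairs with integer-valued $X_j$, and an integer $k$ with $|k-\E S|\le1$, such that
\[
L_X\asymp n^{-1/2},\qquad L_Y\asymp\zeta y^3,\qquad p\asymp\zeta n^{-1/2},
\]
and
\[
\Delta^*(U)\asymp\theta,\qquad\E Z\asymp\Delta(Z)\asymp\theta^{1/3},\qquad\Var Z-1\asymp\theta^{2/3}.
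\]
\end{proposition}

When the $X_j$ are known to be aperiodic, the method gives the same rate for both standardizations. Only the laws of the $X_j$ enter the condition.

\begin{theorem}\label{th:aper}
Suppose that the $X_j$ are integer-valued, and put
\[
\Lambda(s)=\sum_j\big(1-|\E e^{isX_j}|^2\big),\qquad q=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\Lambda(s)/5}\,ds .
\]
Let $0<K\le1/L_X$ be such that $\Lambda(s)\ge K^2$ whenever $(2BL_X)^{-1}\le|s|\le\pi$. Then
\[
\Delta^*(U)+\Delta(Z)+|\E Z|+|\E Z^2-1|\le C\,\frac qp\Big(L_Y+\frac1K\Big).
\]
\end{theorem}

We now return to the setting of \cite{KLP15,KLP19}.

\begin{corollary}\label{cor:iid}
Consider a triangular array whose rows consist of $N\to\infty$ i.i.d.\ pairs. Suppose that the variances and the third absolute central moments of $X_1$ and $Y_1$ are bounded away from $0$ and $\infty$, that their correlation is bounded away from $\pm1$, and that $N^{1/2}\Prob(S=k)$ is bounded away from $0$.
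\begin{enumerate}
\item[(i)] Then $\Delta^*(U)=O(N^{-1/2})$ and $\Delta(Z)=O(N^{-1/6})$. Neither exponent can be improved.
\item[(ii)] Suppose also that $X_1$ is integer-valued and that $|\E e^{isX_1}|\le1-as^2$ on $[-\pi,\pi]$ for a fixed $a>0$. Then $\Delta(Z)$, $\E Z$ and $\Var Z-1$ are $O(N^{-1/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
The assumptions and Minkowski's inequality give $L_X+L_Y=O(N^{-1/2})$, so $\theta=O(N^{-1/2})$. For optimality, use the pairs of Section \ref{sec:opt} with $n=N$, $\zeta=c_0$ and $\zeta y^3=N^{-1/2}$, and multiply the $Y_j$ by $N^{1/2}$. In (ii), $\Lambda(s)\ge aNs^2$ and $BL_X=O(1)$. So Theorem \ref{th:aper} applies with $q$ and $1/K$ both $O(N^{-1/2})$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item Part (i) is \cite[Theorem 5]{KLP19} with assumption \eqref{eq:joint} deleted. Part (ii) gives the other estimates of \cite[Theorem 2.1.b and 2.1.c]{KLP15} from the case $t=0$ of \eqref{eq:joint}.
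\item Theorem \ref{th:aper} is of the same kind as the bounds in \cite{MJM}, where a quantity like $K$ already occurs. What we need for hashing is that the integral $q$ enters only as a factor.
\item The factor $L_X/p$ is needed even at the mode of $S$. Take $X_j=hP_j+Y_j$, with independent fair Bernoulli variables $P_j$, $Y_j$ and an integer $2\le h\le\sqrt N$. At the mode, $p\ge c/(h\sqrt N)$, so $\theta\le Ch/\sqrt N$, and $\Var U\le CN$ by \eqref{eq:main2}. Since $U\in k+h\Z$, Lemma \ref{lem:lower}(i) gives $\Delta^*(U)\ge ch/\sqrt N$, whereas $L_Y\asymp N^{-1/2}$.
\item Theorem \ref{th:main} extends to $X_j\in\R^d$, with $\theta=\min(1,L_X)^dL_Y/p$; see Remark \ref{rem:dim}.
\end{enumerate}
\end{remark}

\subsection{Applications}

The first two examples show that Theorem \ref{th:main} recovers classical bounds with no study of characteristic functions.

\subsubsection{Sampling without replacement}
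Draw $k$ of the numbers $a_1,\dots,a_N$, where $0<k<N$, $\sum a_j=0$ and $\sum a_j^2=1$. Take $X_j$ Bernoulli with parameter $f=k/N$, and $Y_j=a_jX_j$. Then $L_X\le1/B\le Cp$, and \eqref{eq:main} gives H\"oglund's bound $C(f(1-f))^{-1/2}\sum|a_j|^3$ for the sample sum \cite{Hog}.

\subsubsection{Occupancy problem}
Throw $k$ balls independently into $N$ urns, urn $j$ receiving $\lambda_j$ balls on average. Take $X_j$ Poisson with mean $\lambda_j$, and $Y_j=f_j(X_j)$. Then $p\asymp k^{-1/2}$ and $\E|X_j-\lambda_j|^3\le C\lambda_j(1+\lambda_j)^{1/2}$. Hence $\Delta^*(U)\le C(1+\max_j\lambda_j)^{1/2}L_Y$; compare \cite{QR,MJM}.

\subsubsection{Branching processes}
Let $\mathcal T$ be a Galton-Watson tree whose offspring law is that of $X_1$. Given $|\mathcal T|=N$, the offspring numbers are, up to order, i.i.d.\ variables $X_1,\dots,X_N$ conditioned on $S=N-1$ \cite[Example 3.4]{J01}. By the Otter-Dwass formula, $p=N\Prob(|\mathcal T|=N)$. So, with $Y_j=f(X_j)$, the sum $U$ of $f$ over the offspring numbers satisfies
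\[
\Delta^*(U)\le\frac{CL_XL_Y}{N\,\Prob(|\mathcal T|=N)} .
\]
This is uniform over all offspring laws, including nearly periodic ones such as binary branching with rare single births.

\section{Application to hashing with linear probing}\label{sec:hash}

\subsection{Complements on the model}

A circular table has $m$ cells, and $n<m$ items receive independent uniform addresses. Each item in turn takes the first free cell at or after its address. Let $d_{m,n}$ be the total distance travelled by the items. Put
\[
N=m-n,\qquad\mu=n/m,\qquad\bmu=1-\mu .
\]
We use three known results.
\begin{enumerate}
\item[(F1)] \cite[Lemma 4.1]{J01a} Let $X$ have the Borel law $\Prob(X=l)=e^{-\mu l}(\mu l)^{l-1}/l!$, $l\ge1$. Given $X=l$, let $Y$ have the law of $d_{l,l-1}$. For $N$ i.i.d.\ copies of $(X,Y)$, the law of $T$ given $S=m$ is that of $d_{m,n}$.
\item[(F2)] \cite{FPV} For each integer $b\ge0$, $l^{-3b/2}\E d_{l,l-1}^b$ converges to the $b$th moment $e_b$ of the Brownian excursion area. Here $e_1=\sqrt{2\pi}/4$, $e_2=5/12$ and $e_3=15\sqrt{2\pi}/128$; see also \cite{J07}.
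\item[(F3)] \cite[Theorem 1.1]{J01a} Let $m\to\infty$. If $n/\sqrt m$ has a finite limit, then $d_{m,n}$ converges to a Poisson law. If $(m-n)/\sqrt m$ has a finite limit, then $m^{-3/2}d_{m,n}$ converges to a nondegenerate law. In both cases all moments converge.
\end{enumerate}
The standard formulas for the Borel law are $\E X=1/\bmu$, $\Var X=\mu/\bmu^3$ and $\Prob(S=m)=\bmu e^{-n}n^n/n!$. With $k=m$, they give
\begin{equation}\label{eq:borel}
k=\E S,\qquad B^2=N\mu/\bmu^3=n/\bmu^2,\qquad p\asymp1/B .
\end{equation}

\subsection{The exact rate for hashing with linear probing}

\begin{theorem}\label{th:hash}
Uniformly for $2\le n<m$,
\[
\Delta^*(d_{m,n})\asymp\min(1,r),\qquad\text{where}\quad r=\frac{m^{3/2}}{n(m-n)}=\frac{\sqrt m}{n}+\frac{\sqrt m}{m-n}.
\]
\end{theorem}

The condition $r\to0$ describes exactly the range of asymptotic normality found in \cite{J01a}. Note that $r=\mu^{-1}(N\bmu)^{-1/2}$.

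\subsection{Proof of Theorem \ref{th:hash}}

Write $Y'=Y-\E Y-\beta(X-\E X)$.

\begin{lemma}\label{lem:mom}
Uniformly for $0<\mu<1$,
\begin{equation}\label{eq:mom}
\E|X-\E X|^3\le C\mu\bmu^{-5},\qquad\E Y'^2\asymp\mu^2\bmu^{-5},\qquad\E|Y'|^3\le C\mu^2\bmu^{-8}.
\end{equation}
As $\mu\to1$, we have $N\E\eta_1^3\sim12r$ and $N\E(\xi_1^4+\eta_1^4)=O(r^2)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:stir}
\Prob(X=l)=\frac1\mu\,\frac{l^{l-1}e^{-l}}{l!}\,e^{-(\mu-1-\log\mu)l}.
\end{equation}
The middle factor is equivalent to $(2\pi)^{-1/2}l^{-3/2}$ as $l\to\infty$, and $\mu-1-\log\mu\sim\bmu^2/2$ as $\mu\to1$. Let $a,b\ge0$ be integers, not both zero. By (F2) and comparison with an integral, as $\mu\to1$,
\[
\E X^aY^b\sim c_{a,b}\,\bmu^{1-2a-3b},\qquad c_{a,b}=\frac{e_b\,2^z\,\Gamma(z)}{\sqrt{2\pi}},\qquad z=a+\frac{3b-1}2 .
\]
In particular,
\[
c_{2,0}=c_{1,1}=1,\quad c_{0,2}=\tfrac54,\quad c_{3,0}=3,\quad c_{2,1}=4,\quad c_{1,2}=\tfrac{25}4,\quad c_{0,3}=\tfrac{45}4 .
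\]
Centering does not change these equivalents when $a+b\ge2$, since a product of two or more moments carries an extra factor $\bmu$. Hence $\beta\sim1/\bmu$, and
\[
\E Y'^2\sim\big(\tfrac54-1\big)\bmu^{-5}=\tfrac14\bmu^{-5},\qquad
\E Y'^3\sim\big(\tfrac{45}4-\tfrac{75}4+12-3\big)\bmu^{-8}=\tfrac32\bmu^{-8}.
\]
Also $\E|X-\E X|^a=O(\bmu^{1-2a})$ and $\E|Y'|^a=O(\bmu^{1-3a})$ for $a=3,4$. This proves the last assertion, and \eqref{eq:mom} for $\mu\ge\mu_0$, where $\mu_0<1$ is universal.

For $\mu\le\mu_0$, the bound $\Prob(X=l)\le e(\mu e^{1-\mu})^{l-1}$ gives $\E(X-1)^3\le C\mu$ and $\E[X^6;X\ge3]\le C\mu^2$. Since $0\le Y\le X^2\ind_{\{X\ge3\}}$, we get $|\beta|\le C\mu$ and the upper bounds in \eqref{eq:mom}. Finally, $\E Y'^2\ge\Prob(X=3)\Var d_{3,2}\ge c\mu^2$.
\end{proof}

\begin{lemma}\label{lem:cf}
Let $K_0=(N\mu\bmu)^{1/2}$. For $|s|\le\pi B$, we have $\Lambda(s/B)\ge c\min(s^2,K_0^{3/2}|s|^{1/2})$.
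\end{lemma}

\begin{proof}
Since $B^2=N\mu\bmu^{-3}$ and $K_0^{3/2}B^{1/2}=N\mu$, we must show that
\[
1-|\E e^{iuX}|^2\ge c\mu\min(u^2\bmu^{-3},|u|^{1/2})\qquad(0<|u|\le\pi).
\]
The left side is at least $\Prob(X=1)\sum_{l\ge1}\Prob(X=l+1)(1-\cos ul)$, and $\Prob(X=1)\ge1/e$. If $\mu\le1/2$, the term $l=1$ suffices. If $\mu>1/2$, then \eqref{eq:stir} gives $\Prob(X=l+1)\ge cl^{-3/2}$ for $l\le\bmu^{-2}$. The terms with $l\le M=\min(\bmu^{-2},\pi/|u|)$ then contribute at least $cu^2M^{3/2}$.
\end{proof}

\begin{proof}[Proof of the upper bound]
We may assume that $r\le1$, so that $K_0\ge1/r\ge1$. Lemma \ref{lem:mom} gives $L_X\le C/K_0$ and $L_Y\le Cr$. By Lemma \ref{lem:cf}, Theorem \ref{th:aper} applies with $K=cK_0$, and
\[
q\le\frac1{\pi B}\int_0^\infty e^{-c\min(s^2,\sqrt s)}\,ds\le\frac CB\le Cp .
\]
Therefore
\begin{equation}\label{eq:hashup}
\Delta^*(d_{m,n})+|\E Z|+|\Var Z-1|\le Cr .\qedhere
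\end{equation}
\end{proof}

\begin{proof}[Proof of the lower bound]
Suppose that $\Delta^*(d_{m,n})/\min(1,r)\to0$ along some sequence. Each distance is positive, so $m\to\infty$. If $n/\sqrt m$ had a finite limit along a subsequence, the variance would stay bounded by (F3), contradicting Lemma \ref{lem:lower}(i). If $(m-n)/\sqrt m$ had a finite limit, the standardized variable would converge to a law whose support is bounded below, which is not normal. Hence $r\to0$, and \eqref{eq:hashup} applies. We may assume that $\mu$ converges.

If $\lim\mu<1$, then $\Var d_{m,n}\sim\tau^2=O(N\mu^2)=O(r^{-2})$. This again contradicts Lemma \ref{lem:lower}(i).

Suppose that $\mu\to1$. Put $F(s,t)=(\E e^{i(s\xi_1+t\eta_1)})^N$ and let $|t|\le2$. By \eqref{eq:borel} and Fourier inversion,
\[
2\pi Bp\,\E e^{itZ}=\int_{-\pi B}^{\pi B}F(s,t)\,ds .
\]
We have $L_X+L_Y\le Cr$, $1/N\le r^2$ and $B\ge K_0\ge1/r$. For $|s|\le r^{-1/3}$, Taylor's formula and the fourth moment bound of Lemma \ref{lem:mom} give
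\[
F(s,t)=e^{-(s^2+t^2)/2}\Big(1-\frac i6N\E(s\xi_1+t\eta_1)^3+O\big(r^2(1+s^6)\big)\Big).
\]
For $r^{-1/3}<|s|\le\pi B$, Lemma \ref{lem:cf} and inequality \eqref{eq:triangle} below give $|F(s,t)|\le Ce^{-c\sqrt{|s|}}$. We integrate, and divide by the value at $t=0$:
\[
\E e^{itZ}=e^{-t^2/2}\Big(1-\frac{it}2N\E\xi_1^2\eta_1-\frac{it^3}6N\E\eta_1^3\Big)+O(r^2).
\]
By \eqref{eq:hashup}, the characteristic function of $(Z-\E Z)/\sqrt{\Var Z}$ is therefore
\[
e^{-t^2/2}\Big(1+b_1t+b_2t^2-\frac{it^3}6N\E\eta_1^3\Big)+O(r^2)\qquad(|t|\le1),
\]
for some numbers $b_1$, $b_2$. As $N\E\eta_1^3\sim12r$, Lemma \ref{lem:lower}(ii) gives $\Delta^*(d_{m,n})\ge cr$ eventually, a contradiction.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Notation and technical results}

Put $V=\sum_j\xi_j$, $W=\sum_j\eta_j$ and $v=(k-\E S)/B$. Then $Z$ has the law of $W$ given $V=v$. Let $\sigma_j^2=\E\eta_j^2$, so that $\sum_j\sigma_j^3\le L_Y$. Define
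\[
\varphi_j(s,t)=\E e^{i(s\xi_j+t\eta_j)},\qquad F=\prod_j\varphi_j,\qquad D_j=1-|\varphi_j|^2,\qquad D=\sum_jD_j,
\]
and $\lambda(s)=D(s,0)^{1/2}$. Primes on these functions denote derivatives in $t$. For complex numbers $b_j$, the inequality $x\le e^{x-1}$ gives
\begin{equation}\label{eq:prod}
\prod_j|\varphi_j+b_j|^2\le\exp\sum_j\big(|\varphi_j+b_j|^2-1\big)=\exp\Big(-D+2\Real\sum_j\overline{\varphi_j}\,b_j+\sum_j|b_j|^2\Big).
\end{equation}

Let $(\tilde\xi_j,\tilde\eta_j)$ be $(\xi_j,\eta_j)$ minus an independent copy, and let $\nu(dx,dy)$ be the sum of the laws of these $N$ vectors. By \eqref{eq:norm},
\[
\int x^2d\nu=\int y^2d\nu=2,\quad\int xy\,d\nu=0,\quad\int|x|^3d\nu\le8L_X,\quad\int|y|^3d\nu\le8L_Y .
\]
Also
\[
D(s,t)=\int\big(1-\cos(sx+ty)\big)\,d\nu=\frac12\int|e^{i(sx+ty)}-1|^2\,d\nu .
\]
So $\sqrt D$ is even and subadditive on $\R^2$, and $D(0,t)\le t^2$. With \eqref{eq:prod}, this gives
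\begin{equation}\label{eq:triangle}
|F|\le e^{-D/2},\qquad\big|\sqrt{D(s,t)}-\lambda(s)\big|\le|t| .
\end{equation}
Since $1-\cos u\ge u^2/2-|u|^3/6$, we have $\lambda(s)^2\ge s^2-\frac43L_X|s|^3$, and thus
\begin{equation}\label{eq:local}
|s|\le2\lambda(s)\qquad\text{for }|s|\le H:=\frac1{2L_X}.
\end{equation}

For a bounded Borel function $f\ge0$ on $\R$, put
\[
\M f=\limsup_{R\to\infty}\frac1{2R}\int_{-R}^Rf(s)\,ds .
\]
This mean is monotone and subadditive. It does not change if $f$ is replaced by an average of its translates over a bounded set of shifts. For an integrable complex variable $G$ and a real variable $G_0$, the inversion formula for atoms and Wiener's theorem \cite[Section VI.2]{Kat} give
\begin{equation}\label{eq:wiener}
|\E[G;G_0=x]|\le\M\big|\E Ge^{isG_0}\big|,\qquad\sum_x|\E[G;G_0=x]|^2=\M\big|\E Ge^{isG_0}\big|^2 ,
\end{equation}
and the last mean is a true limit. Define
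\[
q=\M e^{-\lambda^2/5}.
\]
For integer-valued $X_j$, this is the number $q$ of Theorem \ref{th:aper}, because $\lambda(s)^2=\Lambda(s/B)$. By \eqref{eq:triangle} and \eqref{eq:wiener}, we always have $q\ge p>0$.

The main quantity to control is
\[
g(s)=D'(s,0)=\int y\sin(sx)\,d\nu .
\]
We call a number $\eps$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\eps\ge L_Y\qquad\text{and}\qquad|g(s)|\le\eps^{1/3}(1+\lambda(s))^{4/3}\quad\text{for all }s\in\R .
\end{equation}
Part (iii) of the next lemma will take the place of assumption \eqref{eq:joint}.

\begin{lemma}\label{lem:der}
Let $\eps=\delta^3$ be admissible. Put $w=1+\lambda(s)+|t|$, $A_1=\sum_j\overline{\varphi_j}\varphi_j'$ and $A_2=\sum_j\overline{\varphi_j}\varphi_j''$. For $s\in\R$ and $|t|\le1/\eps$:
\begin{enumerate}
\item[(i)] $\sum|\varphi_j'|^2\le\sum\sigma_j^2D_j\le\delta^2w^{2/3}$, \ $\sum|\varphi_j''|^2\le\sum\sigma_j^4\le\delta^4$, \ and \ $\sum|\varphi_j'''|\le\delta^3$;
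\item[(ii)] $|A_2+1|\le2\delta^2w^{2/3}$ and $|A_1+t|\le C\delta w^{4/3}$;
\item[(iii)] $D(s,t)\ge\frac12(\lambda(s)^2+t^2-1)$ if $|t|\le c_1/\eps$, where $c_1\in(0,1]$ is universal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\eta_j$ is centered, $\varphi_j'=i\E[\eta_j(e^{i(s\xi_j+t\eta_j)}-\varphi_j)]$. So $|\varphi_j'|^2\le\sigma_j^2D_j$. We have $D_j\le1$ and $D\le w^2$, so H\"older's inequality gives $\sum\sigma_j^2D_j\le L_Y^{2/3}D^{1/3}\le\delta^2w^{2/3}$. The other bounds follow from $\sum\sigma_j^3\le L_Y\le\delta^3$.

(ii) With $\Theta_j=s\tilde\xi_j+t\tilde\eta_j$, we have $A_2+1=\sum\E[\eta_j^2(1-e^{i\Theta_j})]$. As $|1-e^{iu}|^3\le4(1-\cos u)$, H\"older's inequality gives $|A_2+1|\le L_Y^{2/3}(4D)^{1/3}$. Next, by symmetry,
\[
A_1(s,0)=-\tfrac12g(s)-i\sum_j\E\big[\eta_j(1-\cos s\tilde\xi_j)\big].
\]
The last sum has modulus at most $CL_Y^{1/3}\lambda(s)^{4/3}$, again by H\"older's inequality. So $|A_1(s,0)|\le C\delta w^{4/3}$. Finally, $(A_1+t)'=A_2+1+\sum|\varphi_j'|^2$. Integrating from $0$ to $t$ adds at most $3\delta^2w^{2/3}|t|$, and we conclude with
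\begin{equation}\label{eq:dt}
\delta|t|\le(\eps|t|)^{1/3}w^{2/3}.
\end{equation}

(iii) Since $D'=-2\Real A_1$, part (ii) and \eqref{eq:dt} give $D\ge\lambda^2+t^2-C(\eps|t|)^{1/3}w^2$. It remains to use $w^2\le3(1+\lambda^2+t^2)$.
\end{proof}

The lower bounds rest on the following standard facts.

\begin{lemma}\label{lem:lower}\leavevmode
\begin{enumerate}
\item[(i)] If $G$ takes its values in $a+h\Z$, with $h>0$, then $\Delta^*(G)\ge c\min(1,h/\sqrt{\Var G})$.
\item[(ii)] If $|\E e^{itG}-e^{-t^2/2}(1+b_1t+b_2t^2+b_3t^3)|\le\iota$ for $|t|\le1$, then $\max_l|b_l|\le C(\Delta(G)+\iota)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The standardized variable gives no mass to some open interval of length $h/\sqrt{\Var G}$ whose closure contains $0$.

(ii) Fix a smooth function $\chi$ supported in $[-1,1]$ such that $\int\chi(t)t^je^{-t^2/2}dt=\ind_{\{j=l\}}$ for $j=1,2,3$. Then $\int\chi(t)(\E e^{itG}-e^{-t^2/2})\,dt=b_l+O(\iota)$. Put $\hat\chi(x)=\int e^{itx}\chi(t)\,dt$. By Fubini's theorem and integration by parts, the same integral has modulus at most $\Delta(G)\int|d\hat\chi/dx|\,dx$.
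\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

The proof has three steps. We find an admissible number, then we bound the conditional moments, and finally we compare characteristic functions.

\begin{proposition}\label{prop:adm}
There is a universal constant $C_0$ such that $C_0L_XL_Y/q$ is admissible.
\end{proposition}

\begin{proof}
\emph{Choice of a level set.} The function $\lambda$ is continuous and bounded, and
\[
q\le\sum_{l\ge1}e^{-(l-1)^2/5}\,\M\ind_{\{\lambda\le l\}}.
\]
So there is an integer $l\ge1$ for which the closed set $A=\{\lambda\le l\}$ satisfies $\alpha:=\M\ind_A\ge cql^5$.

If $a,a'\in A$ and $|a-a'|\le H$, then $|a-a'|\le2\lambda(a-a')\le4l$ by \eqref{eq:local}. Hence, with $A^+=A+[0,H]$,
\[
\frac1H\int_0^H\ind_A(z-h)\,dh\le\frac{4l}H\,\ind_{A^+}(z)\qquad(z\in\R).
\]
Taking means, we get
\begin{equation}\label{eq:J}
\M\ind_{A^+}\ge\frac1J,\qquad\text{where }J=\frac{8lL_X}\alpha .
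\end{equation}
In particular $J\ge1$, and $1\le Jl^4\le CL_X/q$.

\emph{Pigeonhole.} Fix $s\in\R$. There are more than $J$ integers $i$ with $0\le i\le J$. By \eqref{eq:J}, the corresponding translates $A^++4is$ cannot be pairwise disjoint. Thus there is an integer $j$ such that
\begin{equation}\label{eq:pigeon}
js=a-a'+h,\qquad4\le j\le4J,\quad a,a'\in A,\quad|h|\le H .
\end{equation}
By \eqref{eq:local} and subadditivity, $|h|\le2\lambda(h)\le2(j\lambda(s)+2l)$.

\emph{Almost additivity.} Let $\langle u\rangle\in(-\pi,\pi]$ be the residue of $u$ modulo $2\pi$, and put
\[
\ell(s)=\int y\langle sx\rangle\,d\nu .
\]
Since $\langle u\rangle^2\le C(1-\cos u)$, the norm of $\langle sx\rangle$ in $L^2(\nu)$ is at most $C\lambda(s)$. In particular $\ell_A=\sup_A|\ell|$ is finite. By \eqref{eq:pigeon}, the function
\[
\rho(x)=j\langle sx\rangle-\langle ax\rangle+\langle a'x\rangle-hx
\]
takes its values in $2\pi\Z$, so that $|\rho|^{3/2}\le\rho^2$. Its norm in $L^2(\nu)$ is at most $Cj(\lambda(s)+l)$. Using $\int xy\,d\nu=0$ and H\"older's inequality, we obtain
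\[
|j\ell(s)-\ell(a)+\ell(a')|=\Big|\int y\rho\,d\nu\Big|\le2L_Y^{1/3}\Big(\int\rho^2d\nu\Big)^{2/3}\le CL_Y^{1/3}j^{4/3}(\lambda(s)+l)^{4/3}.
\]
We divide by $j\in[4,4J]$. This gives, for every $s$,
\[
|\ell(s)|\le\tfrac12\ell_A+C(JL_Y)^{1/3}(\lambda(s)+l)^{4/3}.
\]
Taking the supremum over $s\in A$ shows that $\ell_A\le C(Jl^4L_Y)^{1/3}$. Therefore
\[
|\ell(s)|\le C(Jl^4L_Y)^{1/3}(1+\lambda(s))^{4/3}\qquad(s\in\R).
\]
Finally, $|\sin u-u|\le C|u|^{4/3}$ on $\R$, so
\[
|g(s)-\ell(s)|\le C\int|y|\,|\langle sx\rangle|^{4/3}d\nu\le CL_Y^{1/3}\lambda(s)^{4/3}.
\]
Both conditions in \eqref{eq:adm} now follow from $1\le Jl^4\le CL_X/q$.
\end{proof}

A direct Fourier estimate gives $|\E Z|\le C(q/p)\eps^{1/3}$, which is too weak when $p$ is much smaller than $q$. We improve it by using nonnegative weights.

\begin{proposition}\label{prop:moments}
Let $\eps$ be admissible and put $\vartheta=q\eps/p$. Then $|\E Z|\le C\vartheta^{1/3}$ and $|\E Z^2-1|\le C\vartheta^{2/3}$.
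\end{proposition}

\begin{proof}
Let $\delta=\eps^{1/3}$. Write $\E Z^2-1=m_{\rm d}+m_{\rm o}$, where
\[
m_{\rm d}=\E\Big[\sum_j(\eta_j^2-\sigma_j^2)\Bigm|V=v\Big],\qquad m_{\rm o}=\E\Big[\sum_{i\ne j}\eta_i\eta_j\Bigm|V=v\Big].
\]

\emph{Weights.} For $a=(a_1,a_2,a_3)\in\{-1,0,1\}^3$ and complex $u$, put
\[
\omega_j(u)=1+a_1u\eta_j+a_2u^2(\eta_j^2-\sigma_j^2)+a_3u^3|\eta_j|^3,\qquad\gamma_j(s,u)=\E[\omega_j(u)e^{is\xi_j}].
\]
Then $\gamma_j=\varphi_j+b_j$, where all functions are taken at $t=0$ and
\[
b_j=-ia_1u\varphi_j'-a_2u^2(\varphi_j''+\sigma_j^2\varphi_j)+a_3u^3\E[|\eta_j|^3e^{is\xi_j}].
\]
Note that $\sum\overline{\varphi_j}(\varphi_j''+\sigma_j^2\varphi_j)=A_2+1-\sum\sigma_j^2D_j$. For $\delta|u|\le1$, Lemma \ref{lem:der} therefore gives
\[
\Big|\sum_j\overline{\varphi_j}\,b_j\Big|+\sum_j|b_j|^2\le C\delta|u|\,(1+\lambda(s)^2).
\]
Take $R=c_2/\delta$, with a small enough universal $c_2\le1/2$. Then $R\sigma_j\le1/2$ for all $j$, and by the identity in \eqref{eq:prod},
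\begin{equation}\label{eq:gamma}
\sum_j\big(|\gamma_j(s,u)|^2-1\big)\le\tfrac12-\tfrac12\lambda(s)^2\qquad(|u|\le R).
\end{equation}

For $I\subset\{1,\dots,N\}$, let $V_I$ and $W_I$ be the sums of the $\xi_j$ and of the $\eta_j$ over $I$. Consider the polynomials
\[
f_{I,x}(u)=\E\Big[\prod_{j\in I}\omega_j(u);\,V_I=x\Big],\qquad f=f_{\{1,\dots,N\},v}.
\]
Let $\E_I$ denote the average over all $2^N$ subsets $I$. By \eqref{eq:wiener}, \eqref{eq:gamma} and $x\le e^{x-1}$, we have for $|u|\le R$
\begin{equation}\label{eq:fbounds}
|f(u)|\le\M\prod_j|\gamma_j|\le2q,\qquad\E_I\sum_x|f_{I,x}(u)|^2=\M\prod_j\frac{1+|\gamma_j|^2}2\le2q .
\end{equation}

\emph{The term $m_{\rm o}$.} We use the classical argument, due to Landau and Glaeser, that bounds the derivative of a nonnegative function by its square root. Take $a=(1,1,0)$. Since $1+z+z^2\ge3/4$ for real $z$, the weights are positive for $u\in[-R,R]$. So $f_{I,x}\ge0$ on this interval.

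Let $M_I(x)^2$ be the mean of $|f_{I,x}|^2$ on the circle $|u|=R$. The coefficient of $u^n$ in $f_{I,x}$ has modulus at most $M_I(x)R^{-n}$. The first two coefficients are $P_I(x):=\Prob(V_I=x)$ and $\E[W_I;V_I=x]$. Hence, for $0\le z\le1/2$,
\[
0\le f_{I,x}(\pm zR)\le P_I(x)\pm zR\,\E[W_I;V_I=x]+2M_I(x)z^2 .
\]
If $P_I(x)>0$, we choose $z=\frac12(P_I(x)/M_I(x))^{1/2}\le\frac12$ and get
\[
|\E[W_I;V_I=x]|\le3R^{-1}\sqrt{P_I(x)M_I(x)} .
\]
This is also true if $P_I(x)=0$. Now $\sum_xP_I(x)P_{I^c}(v-x)=p$. By independence and the Cauchy-Schwarz inequality,
\begin{align*}
|\E[W_IW_{I^c};V=v]|&=\Big|\sum_x\E[W_I;V_I=x]\,\E[W_{I^c};V_{I^c}=v-x]\Big|\\
&\le9R^{-2}\sqrt p\,\Big(\sum_xM_I(x)M_{I^c}(v-x)\Big)^{1/2}.
\end{align*}
By \eqref{eq:fbounds}, $\E_I\sum_xM_I(x)^2\le2q$, and the same holds for $I^c$. So the last sum has average at most $2q$. The usual decoupling identity $\sum_{i\ne j}\eta_i\eta_j=4\E_I[W_IW_{I^c}]$ and the inequality $q\ge p$ now give
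\begin{equation}\label{eq:off}
|m_{\rm o}|\le C\delta^2(q/p)^{1/2}\le C\vartheta^{2/3}.
\end{equation}

\emph{The terms $m_{\rm d}$ and $\E Z$.} Take
\[
u=\tfrac12R(p/q)^{1/3}=\tfrac12c_2\vartheta^{-1/3},\qquad a=(0,\pm1,1)\quad\text{or}\quad a=(\pm1,0,1).
\]
For $z\ge0$, both $1-z^2+z^3$ and $1-z+z^3$ exceed $1/2$. So the weights are positive, and $f(u)\ge0$. By \eqref{eq:fbounds} and Cauchy's estimates, the terms of degree at least $3$ in $f(u)$ add up to at most $4q(u/R)^3=p/2$ in modulus. Thus
\[
0\le\frac{f(u)}p\le\frac32+a_1u\,\E Z+a_2u^2m_{\rm d}+\frac12a_1^2u^2m_{\rm o}.
\]
The first choice of $a$ gives $u^2|m_{\rm d}|\le3/2$. The second, with \eqref{eq:off}, gives $u|\E Z|\le C$.
\end{proof}

\begin{proposition}\label{prop:kol}
Let $\eps$ be admissible and put $\vartheta=q\eps/p$. Then $\Delta^*(U)\le C\vartheta$.
\end{proposition}

\begin{proof}
Fix $s\in\R$ and $|t|\le c_1/\eps$, and use the notation of Lemma \ref{lem:der}. Consider the entire function
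\[
P(z)=e^{(t+z)^2/2}\prod_j\big(\varphi_j+b_j(z)\big),\qquad b_j(z)=z\varphi_j'+\frac{z^2}2\varphi_j''+\frac{z^3}6\varphi_j''' .
\]
By Leibniz's rule, its third derivative at $z=0$ equals $\partial_t^3(e^{t^2/2}F(s,t))$. On the circle $|z|=\delta^{-1}w^{-4/3}$, parts (i) and (ii) of Lemma \ref{lem:der} give
\[
\Big|\sum_j\overline{\varphi_j}\,b_j(z)+tz+\frac{z^2}2\Big|\le C,\qquad\sum_j|b_j(z)|^2\le C .
\]
By \eqref{eq:prod}, $|P(z)|\le Ce^{(t^2-D)/2}$ on this circle. Cauchy's estimate and part (iii) yield
\[
\big|\partial_t^3\big(e^{t^2/2}F(s,t)\big)\big|\le C\eps w^4e^{(t^2-\lambda(s)^2)/4}\le C\eps\,e^{3t^2/10}e^{-\lambda(s)^2/5}.
\]
Put $\Psi(t)=e^{t^2/2}\E e^{itZ}$. We apply \eqref{eq:wiener} to $G=\partial_t^3e^{t^2/2+itW}$ and $G_0=V$, and obtain
\begin{equation}\label{eq:psi}
|\Psi'''(t)|\le C\vartheta e^{3t^2/10}\qquad(|t|\le c_1/\eps).
\end{equation}

Let $\varsigma^2=\Var Z$. Proposition \ref{prop:moments} gives $|\E Z|\le C\vartheta^{1/3}$ and $|\varsigma^2-1|\le C\vartheta^{2/3}$. We may assume that $\vartheta\le1$ and $|\varsigma^2-1|\le1/2$, since otherwise $\vartheta\ge c$ and there is nothing to prove. Put
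\[
\Psi_0=e^Q,\qquad Q(t)=it\,\E Z-\tfrac12(\varsigma^2-1)t^2 .
\]
The functions $\Psi$ and $\Psi_0$ agree at $0$, together with their first two derivatives. Moreover, $\Psi_0'''=(Q'^3+3Q'Q'')\Psi_0$ and $|\Psi_0|\le e^{t^2/4}$, so $\Psi_0$ also satisfies \eqref{eq:psi}. By Taylor's formula,
\[
\big|\E e^{itZ}-e^{it\E Z-\varsigma^2t^2/2}\big|\le C\vartheta|t|^3e^{-t^2/5}\qquad(|t|\le c_1/\eps).
\]
Esseen's smoothing inequality \cite[Section XVI.3]{Fel} gives $\Delta^*(U)=\Delta^*(Z)\le C\vartheta+C\eps$, and $\eps\le\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
With the number $\eps$ of Proposition \ref{prop:adm}, the factor $q$ cancels and $\vartheta=C_0\theta$. Propositions \ref{prop:moments} and \ref{prop:kol} give \eqref{eq:main} and the two moment bounds in \eqref{eq:main2}. A comparison of two normal laws gives
\begin{equation}\label{eq:compare}
\Delta(Z)\le\Delta^*(U)+C\big(|\E Z|+|\Var Z-1|\big).
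\end{equation}
This proves the last bound when $\theta\le1$, and it is trivial otherwise.
\end{proof}

\begin{remark}\label{rem:dim}
Let the $X_j$ take values in $\R^d$, with $\Cov(S)$ invertible. Put $\xi_j=\Cov(S)^{-1/2}(X_j-\E X_j)$, regress $T$ on all the coordinates of $S$, and define $\M$ by averages over cubes. The dimension matters only in the first step of the proof of Proposition \ref{prop:adm}. There we replace $[0,H]$ by a ball of diameter $H$ centered at $0$, and we choose $l$ with $\alpha\ge c_dql^{d+4}$. Since also $A^+\supset A$, the inequality in \eqref{eq:J} holds with $J=C_d\,l^d\min(1,L_X)^d/\alpha$. So Theorem \ref{th:main} holds with $\theta=\min(1,L_X)^dL_Y/p$ and constants depending only on $d$.
\end{remark}

\subsection{Proof of Theorem \ref{th:aper}}

The functions $g$ and $\lambda$, and the moduli of the Fourier transforms below, have period $2\pi B$. So we only consider $|s|\le\pi B$. If $|s|\le H$, then $\int xy\,d\nu=0$, H\"older's inequality and \eqref{eq:local} give
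\[
|g(s)|\le C\int|y|\,|sx|^{4/3}d\nu\le CL_Y^{1/3}\lambda(s)^{4/3}.
\]
If $|s|>H$, then $\lambda(s)\ge K$, and the Cauchy-Schwarz inequality gives $|g|\le2\lambda\le2K^{-1/3}\lambda^{4/3}$. Hence $\eps=C(L_Y+1/K)$ is admissible, and $\eps\ge L_X+L_Y$. Proposition \ref{prop:kol} bounds $\Delta^*(U)$. By \eqref{eq:wiener} and \eqref{eq:compare}, it remains to prove that
\begin{equation}\label{eq:goal}
|\E We^{isV}|+|\E(W^2-1)e^{isV}|\le C\eps\,e^{-\lambda(s)^2/5}.
\end{equation}

Take $t=0$. Let $F_j$ and $F_{ij}$ be the product $F$ with the indicated factors omitted. Their moduli, and that of $F$, are at most $e^{1-\lambda^2/2}$. Put $\alpha_j=\E\eta_je^{is\xi_j}$ and $\psi_j=\E(\eta_j^2-\sigma_j^2)e^{is\xi_j}$. Then
\[
\E We^{isV}=\sum_j\alpha_jF_j,\qquad\E(W^2-1)e^{isV}=\sum_j\psi_jF_j+\sum_{i\ne j}\alpha_i\alpha_jF_{ij}.
\]
We have $\sum|\alpha_j|\le\sum\sigma_jD_j^{1/2}\le\lambda$ and $\sum|\psi_j|\le2$. This proves \eqref{eq:goal} for $|s|>H$, because there $1\le\lambda/K\le\eps\lambda$.

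Let $|s|\le H$ and $\varrho_j=\max(\|\xi_j\|_3,\|\eta_j\|_3)$, so that $\sum\varrho_j^3\le\eps$. Taylor's formula and \eqref{eq:norm} give
\[
|\alpha_j|\le\min(\varrho_j,|s|\varrho_j^2),\qquad|1-\varphi_j|\le|s|\varrho_j,\qquad|\psi_j|\le2|s|\varrho_j^3,\qquad\Big|\sum_j\alpha_j\Big|\le\eps s^2 .
\]
Since $F_j=F+(1-\varphi_j)F_j$ and $F_{ij}=F_i+(1-\varphi_j)F_{ij}$, it follows that
\[
\Big|\sum_j\alpha_jF_j\Big|\le C\eps s^2e^{-\lambda^2/2},\qquad\Big|\sum_{j:\,j\ne i}\alpha_jF_{ij}\Big|\le C(\eps s^2+|\alpha_i|)e^{-\lambda^2/2}.
\]
Together with $\sum|\alpha_i|\le\lambda$, $\sum|\alpha_i|^2\le\eps|s|$, $\sum|\psi_j|\le2\eps|s|$ and $|s|\le2\lambda$, this proves \eqref{eq:goal}.\qed

\subsection{Proof of Proposition \ref{prop:opt}}\label{sec:opt}

In this example, parity forces a rare event to occur. Let $P_j$, $Q_j$ and $G_j$ be independent, with $P_j$ Poisson of mean $n/N$, $Q_j$ Poisson of mean $\zeta/N$, and $G_j$ centered normal of variance $1/N$. Let $E_j$ be a sum of $Q_j$ further independent standard exponential variables. Put
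\[
X_j=2P_j+Q_j,\qquad Y_j=G_j+yE_j,\qquad k=2n+1 .
\]
Then $k-\E S=1-\zeta$, $B^2=4n+\zeta$, $\beta=y\zeta/B^2$ and $1\le\tau^2\le1+2\zeta y^2$. A Poisson variable of mean $a\le1$ has third moment at most $5a$. Hence
\begin{equation}\label{eq:exL}
L_X\le Cn^{-1/2},\qquad L_Y\le C(N^{-1/2}+\zeta y^3+\beta^3n)\le C\zeta y^3 .
\end{equation}

On $\{S=k\}$, the sum $Q=\sum Q_j$ is odd. Since $n$ is a mode of $\sum P_j$, we have
\[
\Prob(Q=l,S=k)\le\frac{\zeta^{l-1}}{l!}\,\Prob(Q=1,S=k)\qquad(l\ge1).
\]
So $p\asymp\Prob(Q=1,S=k)\asymp\zeta n^{-1/2}$, and $\theta\le Cy^3$.

The variable $U$ has the law of $G+yE$. Here $G$ is standard normal, and $E$ is independent of $G$ with the law of $\sum E_j$ given $S=k$. As $Q\ge1$ on this event, $\E E\ge1$ and $\Var E\ge1$. By the last display, the first four moments of $E$ differ by $O(\zeta^2)$ from those of a standard exponential variable. In particular, its third cumulant is $2+O(\zeta^2)$. For small $c_0$, we obtain
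\[
\E Z\ge\frac{y(1-2\zeta)}\tau\ge cy,\qquad\Var Z-1\ge\frac{y^2(1-2\zeta)}{\tau^2}\ge cy^2 .
\]
For $|t|\le1$, the characteristic functions of $Z$ and of $(U-\E U)/\sqrt{\Var U}$ are, respectively,
\[
e^{-t^2/2}(1+it\,\E Z)+O(y^2)\qquad\text{and}\qquad e^{-t^2/2}\Big(1-\frac{i\kappa t^3}6\Big)+O(y^4),
\]
where $\kappa\asymp y^3$ is the standardized third cumulant of $U$. By Lemma \ref{lem:lower}(ii), $\Delta(Z)\ge cy$ and $\Delta^*(U)\ge cy^3$ if $c_0$ is small enough. Theorem \ref{th:main} gives the matching upper bounds. It also forces $\theta\ge cy^3$, so both estimates in \eqref{eq:exL} are sharp.\qed

\end{document}
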